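\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\begin{document}
\small

\title{\bf A second moment argument for norms of weighted sums\\
of log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize\noindent
Let $C$ be an isotropic convex body and $K$ a centrally symmetric convex body in $\R^n$.
We give a short elementary proof of the inequality
\begin{equation*}
\int_C\cdots\int_C\Big\|\sum_{j=1}^st_jx_j\Big\|_K\,dx_1\cdots dx_s
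\ls 128\,L_C\sqrt[4]{n}\,\sqrt{n}M(K)\,\|{\bf t}\|_2 ,
\end{equation*}
which contains the general upper bound of Chasapis, Giannopoulos and Skarmogiannis.
The argument consists of a translation of the Gaussian measure and two applications of the
Cauchy--Schwarz inequality. Its only geometric ingredient is Borell's lemma, which we also prove.
\end{abstract}

\section{Introduction}

Let $C$ be a convex body of volume $1$ in $\R^n$, and let $\|\cdot\|_K$ be the norm whose unit
ball is a centrally symmetric convex body $K$. This note is concerned with the quantity
\begin{equation*}
\|{\bf t}\|_{C^s,K}=\int_C\cdots\int_C\Big\|\sum_{j=1}^st_jx_j\Big\|_K\,dx_1\cdots dx_s,
\qquad {\bf t}=(t_1,\ldots,t_s)\in\R^s.
\end{equation*}
V.~Milman asked whether $\|{\bf t}\|_{K^s,K}$ and $\|{\bf t}\|_2$ always agree up to a factor
logarithmic in $n$. Lower bounds came first. After the work of Bourgain, Meyer, V.~Milman and
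Pajor \cite{BMMP}, Gluskin and V.~Milman \cite{GM} showed that
$\|{\bf t}\|_{C^s,K}\gr c\|{\bf t}\|_2$ whenever $K$ also has volume $1$.

Upper bounds were studied by Chasapis, Giannopoulos and Skarmogiannis \cite{CGS}. Their main
estimate, which holds with no further assumption on the two bodies, involves the isotropic
constant $L_C$ and the average $M(K)$ of $\|\cdot\|_K$ over the unit sphere (definitions are
given in Section~2).

\begin{theorem}[{\cite[Theorem~1.4]{CGS}}]\label{th:CGS}
There is an absolute constant $c>0$ such that, for all isotropic convex bodies $C$ and all
centrally symmetric convex bodies $K$ in $\R^n$, all $s\gr 1$ and all ${\bf t}\in\R^s$,
\begin{equation*}
\|{\bf t}\|_{C^s,K}\ls c\,L_C\max\Big\{\sqrt[4]{n},\sqrt{\log(1+s)}\Big\}\,\sqrt{n}M(K)\,\|{\bf t}\|_2 .
\end{equation*}
\end{theorem}

The proof in \cite{CGS} follows a scheme of Bourgain \cite{Bourgain} and relies on two deep
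results. The deviation inequality of Paouris \cite{Paouris} is used to restrict the distribution
of the weighted sum to a Euclidean ball. The restricted measure is subgaussian, and it is then
handled by Talagrand's comparison theorem \cite{Talagrand}. Our purpose is to prove
Theorem~\ref{th:CGS} with neither of these tools. We obtain it with an explicit constant and
without the term that depends on $s$.

\begin{theorem}\label{th:main}
For all $C$, $K$, $s$ and ${\bf t}$ as in Theorem~\ref{th:CGS},
\begin{equation*}
\|{\bf t}\|_{C^s,K}\ls 128\,L_C\sqrt[4]{n}\,\sqrt{n}M(K)\,\|{\bf t}\|_2 .
\end{equation*}
\end{theorem}

What is new here is the proof, and not the order of the bound. Eldan and Lehec \cite{EL} record
that Bourgain's scheme, combined with chaining and majorizing measures, gives
$\E\|X\|_K\ls c\sqrt[4]{n}\,\E\|G\|_K$ for an isotropic log-concave random vector $X$ and a
standard Gaussian vector $G$. This already removes the dependence on $s$. Much better estimates
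are available through stochastic localization. In the same paper, Eldan and Lehec replaced
$\sqrt[4]{n}$ by $\tau_n\sqrt{\log n}$, where $\tau_n$ is a third moment parameter, and
Skarmogiannis \cite{Sk} used their theorem to obtain Theorem~\ref{th:main} with $c(\log n)^5$ in
place of $128\sqrt[4]{n}$. Letwin's dimension-free bound for $\tau_n$ \cite{Letwin} now gives the
optimal factor $c\sqrt{\log n}$; see Bizeul \cite{Bizeul}, and Brazitikos \cite{Br} for a
refinement in the case of equal weights. We do not recover these logarithmic bounds.

Talagrand's comparison theorem has itself been revisited recently; see Liu \cite{Liu},
van Handel \cite{vH}, Zadik \cite{Zadik}, and Khribch and Ch\'erief-Abdellatif \cite{KC}. These
works could be inserted into Bourgain's scheme to shorten the route to Theorem~\ref{th:CGS}. The
last two are the closest to ours in spirit, since they also add Gaussian noise to a random vector.
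They study an estimation problem across all noise levels, by means of mutual information. We need
no subgaussian comparison theorem at all, and no truncation. Both are replaced by the following
inequality, which is proved by computing one second moment.

\begin{theorem}\label{th:basic}
Let $X$ be a random vector in $\R^n$, and let $\beta>0$ be such that
\begin{equation}\label{eq:psi1}
\E\exp\big(|\langle X,\xi\rangle|/\beta\big)\ls 2\qquad\hbox{for all }\xi\in S^{n-1}.
\end{equation}
Then, for every centrally symmetric convex body $K$ in $\R^n$,
\begin{equation*}
\E\|X\|_K\ls\big(2\beta\,\E\|X\|_2\big)^{1/2}\,\big(\E\|G\|_K^2\big)^{1/2}.
\end{equation*}
\end{theorem}

The two devices in its proof are classical. The first is the Cameron--Martin formula for a
translate of the Gaussian measure, familiar in convex geometry from the proof of the dual Sudakov
inequality (see \cite[Section~3.3]{LT}). The second is the expression of the second moment of a
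Gaussian mixture through two independent copies of the mixing vector. It is known in hypothesis
testing as Ingster's method (see \cite{IS}). We apply them after dividing $X$ by
$\sqrt{\beta\|X\|_2}$. This normalization does the job that truncation and interpolation between
$\psi_1$ and $L_\infty$ do in Bourgain's scheme. We have not seen this argument in the literature.

Section~2 contains the notation and Borell's lemma. Theorem~\ref{th:basic} is proved in Section~3
and Theorem~\ref{th:main} in Section~4, and a consequence for vector balancing is noted in
Section~5. The only non-trivial result that these proofs take for granted is the
Pr\'ekopa--Leindler inequality. The estimates of \cite{CGS} for special classes of bodies are
separate statements and are not discussed.

\section{Background information and preliminary observations}

The space $\R^n$ carries the inner product $\langle\cdot,\cdot\rangle$ and the Euclidean norm
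$\|\cdot\|_2$, and $\sigma$ is the uniform probability measure on the unit sphere $S^{n-1}$. We set
$M(K)=\int_{S^{n-1}}\|\xi\|_K\,d\sigma(\xi)$. Throughout, $G$ is a standard Gaussian vector in
$\R^n$. Its direction is uniformly distributed and independent of its length, so
\begin{equation}\label{eq:polar}
\E\|G\|_K=M(K)\,\E\|G\|_2\ls\sqrt{n}M(K).
\end{equation}
A convex body $C$ is \emph{isotropic}, with isotropic constant $L_C$, if it has volume $1$ and
\begin{equation*}
\int_C\langle x,\xi\rangle\,dx=0,\qquad \int_C\langle x,\xi\rangle^2dx=L_C^2
\qquad\hbox{for all }\xi\in S^{n-1}.
\end{equation*}
We do not assume that $C$ is symmetric.

Let $\mu$ be a probability measure on $\R^k$ with a log-concave density, for instance the uniform
measure on a convex body or the standard Gaussian measure. By the Pr\'ekopa--Leindler inequality
(see \cite[Chapter~1]{BGVV}), if $0<\lambda<1$ and $A,B,D$ are Borel sets with
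$\lambda B+(1-\lambda)A\subseteq D$, then
\begin{equation}\label{eq:PL}
\mu(D)\gr\mu(B)^{\lambda}\mu(A)^{1-\lambda}.
\end{equation}
The next lemma is due to Borell \cite{Borell}. We include the usual proof, keeping track of the
constants.

\begin{lemma}[Borell]\label{lem:borell}
Let $\mu$ be as above, let $f$ be a seminorm on $\R^k$, and let $m>0$ satisfy $\int f\,d\mu\ls m$.
Then
\begin{equation*}
\int\exp\Big(\frac{f}{16m}\Big)\,d\mu\ls 2
\qquad\hbox{and}\qquad
\Big(\int f^2d\mu\Big)^{1/2}\ls 16\sqrt{2}\,m.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $m=1$. By Markov's inequality, the set $A=\{f\ls 4\}$ has $\mu(A)\gr 3/4$.
Given $u>0$, put $B=\{f>4+u\}$ and $\lambda=8/(8+u)$. For $x\in B$ and $y\in A$,
\begin{equation*}
f(\lambda x+(1-\lambda)y)\gr\lambda f(x)-(1-\lambda)f(y)>\lambda(4+u)-4(1-\lambda)=4.
\end{equation*}
Thus \eqref{eq:PL} applies with $D=\R^k\setminus A$ and gives
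$\mu(B)^{\lambda}(3/4)^{1-\lambda}\ls 1/4$, that is,
$\mu(B)\ls\frac14\,3^{-u/8}\ls\frac14e^{-u/8}$. Hence
\begin{equation*}
\int e^{f/16}d\mu\ls e^{1/4}\Big(1+\frac{1}{16}\int_0^{\infty}e^{u/16}\mu(\{f>4+u\})\,du\Big)
\ls\frac54\,e^{1/4}<2.
\end{equation*}
The second assertion follows from the first, because $e^a\gr 1+a^2/2$ for $a\gr 0$.
\end{proof}

\section{A basic inequality}

We use two formulas for the Gaussian measure. A change of variables shows that, for every
$v\in\R^n$,
\begin{equation}\label{eq:shift}
\E\|v+G\|_K=\E\big[\|G\|_K\,\rho_v(G)\big],\qquad\hbox{where}\quad
\rho_v(z)=\exp\big(\langle v,z\rangle-\|v\|_2^2/2\big).
\end{equation}
Also, since $\E\,e^{\langle v+v',G\rangle}=e^{\|v+v'\|_2^2/2}$, we have
\begin{equation}\label{eq:overlap}
\E\big[\rho_v(G)\rho_{v'}(G)\big]=e^{\langle v,v'\rangle}\qquad\hbox{for all }v,v'\in\R^n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:basic}]
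Replacing $X$ by $X/\beta$, we may assume that $\beta=1$. Write $X=R\,\Theta$, where $R=\|X\|_2$
and $\Theta\in S^{n-1}$ (take $\Theta$ to be a fixed unit vector when $X=0$), and set
\begin{equation*}
V=\sqrt{R}\,\Theta,\qquad F(z)=\E\big[\sqrt{R}\,\rho_V(z)\big]\quad (z\in\R^n).
\end{equation*}
All integrands below are non-negative, so the order of integration may be changed freely.

Take $G$ independent of $X$. We have $X=\sqrt{R}\,V$, and Jensen's inequality gives
$\|v\|_K\ls\E\|v+G\|_K$ for each fixed $v$. By \eqref{eq:shift} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:first}
\E\|X\|_K\ls\E\big[\sqrt{R}\,\|V+G\|_K\big]=\E\big[\|G\|_KF(G)\big]
\ls\big(\E\|G\|_K^2\big)^{1/2}\big(\E F(G)^2\big)^{1/2}.
\end{equation}
It remains to show that $\E F(G)^2\ls 2\,\E R$. Let $(X',R',\Theta',V')$ be an independent copy of
$(X,R,\Theta,V)$. By the arithmetic-geometric mean inequality,
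\begin{equation*}
\langle V,V'\rangle=\sqrt{RR'}\,\langle\Theta,\Theta'\rangle
\ls\frac{R+R'}{2}\,|\langle\Theta,\Theta'\rangle|
=\frac{|\langle X,\Theta'\rangle|+|\langle X',\Theta\rangle|}{2}.
\end{equation*}
Together with \eqref{eq:overlap}, this gives
\begin{align*}
\E F(G)^2=\E\Big[\sqrt{RR'}\,e^{\langle V,V'\rangle}\Big]
&\ls\E\Big[\big(R\,e^{|\langle X',\Theta\rangle|}\big)^{1/2}
\big(R'e^{|\langle X,\Theta'\rangle|}\big)^{1/2}\Big]\\
&\ls\E\Big[R\,e^{|\langle X',\Theta\rangle|}\Big]\ls 2\,\E R.
\end{align*}
The second inequality is Cauchy--Schwarz for two identically distributed factors. The last one is
\eqref{eq:psi1} for $X'$, applied conditionally on $X$ with $\xi=\Theta$. Substituting in
\eqref{eq:first} proves the theorem.
\end{proof}

\section{The upper bound}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By homogeneity we may take $\|{\bf t}\|_2=1$. Let $(X_1,\ldots,X_s)$ be uniformly distributed in
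the convex body $C^s\subset\R^{ns}$, and put $X=t_1X_1+\cdots+t_sX_s$, so that
$\|{\bf t}\|_{C^s,K}=\E\|X\|_K$. The $X_j$ are independent and centered. Therefore
$\E\langle X,\xi\rangle^2=L_C^2$ for all $\xi\in S^{n-1}$, and consequently
\begin{equation*}
\E|\langle X,\xi\rangle|\ls L_C\qquad\hbox{and}\qquad\E\|X\|_2\ls\sqrt{n}\,L_C.
\end{equation*}
Lemma~\ref{lem:borell}, for the uniform measure on $C^s$ and the seminorm
$(x_1,\ldots,x_s)\mapsto|\sum_jt_j\langle x_j,\xi\rangle|$, shows that \eqref{eq:psi1} holds with
$\beta=16L_C$. The same lemma, for the Gaussian measure and the norm $\|\cdot\|_K$, combined with
\eqref{eq:polar}, shows that $(\E\|G\|_K^2)^{1/2}\ls 16\sqrt{2}\,\sqrt{n}M(K)$.
Theorem~\ref{th:basic} now gives
\begin{equation*}
\|{\bf t}\|_{C^s,K}\ls\big(32\sqrt{n}\,L_C^2\big)^{1/2}\cdot 16\sqrt{2}\,\sqrt{n}M(K)
=128\,L_C\sqrt[4]{n}\,\sqrt{n}M(K).\qedhere
\end{equation*}
\end{proof}

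Since $\sqrt[4]{n}\ls\max\{\sqrt[4]{n},\sqrt{\log(1+s)}\}$, this also proves Theorem~\ref{th:CGS},
with $c=128$.

\begin{remark}
The bodies need not be equal. If the $X_j$ are independent and uniformly distributed in isotropic
convex bodies $C_j$, the same proof applies with $(\sum_jt_j^2L_{C_j}^2)^{1/2}$ in place of
$L_C\|{\bf t}\|_2$. It also shows that $\E\|X\|_K\ls 128\sqrt[4]{n}\,\E\|G\|_K$ for every centered
random vector $X$ with a log-concave density and identity covariance matrix.
\end{remark}

\begin{remark}
Under \eqref{eq:psi1} alone, the factor $\sqrt[4]{n}$ cannot be improved, as the standard example
of a Gaussian chaos shows. Let $n=k^2$, identify $\R^n$ with the $k\times k$ matrices, and let $K$
be the unit ball of the operator norm. Let $X=g\otimes g'$, where $g,g'$ are independent standard
Gaussian vectors in $\R^k$. Then $X$ is centered and has identity covariance matrix. If a matrix
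$A$ has singular values $a_i$ with $\sum_ia_i^2=1$, then
\begin{equation*}
\E\,e^{\pm\langle X,A\rangle/2}=\prod_{i=1}^k(1-a_i^2/4)^{-1/2}\ls 2/\sqrt{3}.
\end{equation*}
So $\E\,e^{|\langle X,A\rangle|/2}\ls 4$, and \eqref{eq:psi1} holds with $\beta=4$ by the
Cauchy--Schwarz inequality. However, $\E\|X\|_K=(\E\|g\|_2)^2\gr 2k/\pi$, while
$\E\|G\|_K\ls 2\sqrt{k}$ (see \cite[Section~7.3]{Vershynin}). Hence
$\E\|X\|_K\gr\pi^{-1}\sqrt[4]{n}\,\E\|G\|_K$. The logarithmic bounds mentioned in the introduction
must therefore use more about log-concave measures than their covariance and \eqref{eq:psi1}.
\end{remark}

\section{An application to vector balancing}

Let $X_1,\ldots,X_s$ be independent and uniformly distributed in $C$, and let $0<\delta<1$.
Following \cite{CGS}, we denote by $\beta^{(R)}_{\delta,s}(C,K)$ the least $r$ such that, with
probability at least $1-\delta$, some choice of signs $\epsilon_j=\pm1$ satisfies
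$\|\sum_j\epsilon_jX_j\|_K\ls r$. The general estimate of \cite[Theorem~1.7]{CGS} is the case
$s=n$, $C=K$ of the next statement, once $K$ has been put in isotropic position. We deduce it from
the upper bound in the same way as is done there.

\begin{corollary}
If $C$ is an isotropic convex body and $K$ is a centrally symmetric convex body in $\R^n$, then
\begin{equation*}
\beta^{(R)}_{\delta,s}(C,K)\ls 2^{11}\log(2/\delta)\,L_C\sqrt[4]{n}\,\sqrt{s}\,\sqrt{n}M(K)
\end{equation*}
for all $s\gr 1$ and $0<\delta<1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}, the seminorm $f(x_1,\ldots,x_s)=\|x_1+\cdots+x_s\|_K$ has mean at most
$m=128\,L_C\sqrt[4]{n}\sqrt{s}\sqrt{n}M(K)$ on $C^s$. Lemma~\ref{lem:borell} and Markov's
inequality show that $f>16m\log(2/\delta)$ with probability at most $\delta$. Outside this event
we may take all signs equal to $1$.
\end{proof}

\footnotesize
\bigskip

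\noindent{\bf Keywords:} isotropic convex bodies, weighted sums, Gaussian comparison, second
moment method.

\noindent{\bf 2020 MSC:} Primary 52A23; Secondary 46B06, 60E15.

\end{document}
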